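\documentclass[11pt,letterpaper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{float}
\usepackage{xspace}
\usepackage{paralist}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\numberwithin{equation}{section}
\newtheorem{definition}{Definition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{fact}{Fact}[section]

\newcommand{\batching}{\textsf{Batching}\xspace}
\newcommand{\sg}{\textsf{Shifted Greedy}\xspace}
\newcommand{\E}{\operatorname{\mathbf E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\eqdef}{\stackrel{\textrm{def}}{=}}
\newcommand{\dd}{\,\mathrm{d}}

\title{Batching Is Asymptotically $1/2$-Competitive\\ for Windowed Matching in Random Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

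\maketitle

\begin{abstract}
In the edge-weighted windowed matching problem, the $n$ vertices of a general graph arrive one at a time, and each leaves after $d$ further arrivals. Ashlagi et al.~(EC 2019) studied the \batching algorithm, which clears the market by a maximum weight matching every $d+1$ steps. For random arrivals and large $n$ they placed its competitive ratio between $0.279$ and $1/2$, and the true value has remained open.

We determine this value for long windows. The ratio of \batching is at least $\frac12-\frac{2}{\sqrt d}-\frac{3d}{n}$, so it converges to $1/2$ whenever $d\to\infty$ and $d=o(n)$. For every window length we also prove a ratio of $0.4\,(1-3d/n)$. The best guarantee previously available for any algorithm was $0.3$.

When vertices arrive by a Poisson process, we show that the ratio of \batching is exactly $1/2$, with no assumption on the arrival rates. All proofs compare \batching with an oblivious randomized greedy algorithm, which we analyze by vertex removal, a tool also used by Tang, Wu and Zhang~(STOC 2020).
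\end{abstract}

\section{Introduction}\label{sec:intro}

A ride-sharing platform can keep a passenger waiting for a few minutes in the hope of finding a second passenger on a similar route. A kidney exchange faces the same choice on a longer time scale. A common policy in both markets is to collect participants for a fixed period and then match them optimally. This policy needs no statistical information, but it ignores every pair that falls into two different periods. We ask how much is lost in this way.

Ashlagi, Burq, Dutta, Jaillet, Saberi and Sholley~\cite{ABDJSS23} formalized the question as \emph{edge-weighted windowed matching}. An adversary fixes a set $V$ of $n$ vertices and a weight $w_{uv}\ge0$ for each pair. The vertices arrive in a uniformly random order, one per step. A vertex arriving at step $i$ leaves at the end of step $i+d$. When two vertices are present together, their weight is revealed and they may be matched irrevocably. Let $\OPT$ be the expected maximum weight of a matching that only uses pairs arriving at most $d$ steps apart. An algorithm is $r$-competitive if its expected weight is at least $r\cdot\OPT$ for all weights.

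\paragraph{Batching.} Cut the arrival sequence into consecutive batches of $d+1$ vertices, the last of which may be shorter. As soon as a batch is complete, choose a maximum weight matching inside it.

\medskip
A typical vertex meets $2d$ others, and only $d$ of them belong to its batch. Hence the ratio of \batching is at most $1/2+o(1)$ when $n\gg d$, even if a single pair has positive weight. The question is whether competition among the edges causes a further loss.

\subsection{Prior Works}

Ashlagi et al.~\cite{ABDJSS23} proved that \batching is $0.279$-competitive as $n\to\infty$. They cover the graph of compatible positions by permuted copies of the batch structure, and find the covers by linear programming. This left the ratio of \batching in the interval $[0.279,\,1/2]$.

The same paper gives a $1/4$-competitive algorithm for adversarial orders. As explained in the survey~\cite{HTW24}, that algorithm reduces the problem to edge-weighted online bipartite matching with free disposal, at the cost of a factor $2$. The result of Blanc and Charikar~\cite{BC21} therefore yields $0.268$, and the recent $0.6$-competitive algorithm of Farhadi and Hajiaghayi~\cite{FH26} yields $0.3$. We are not aware of a better guarantee for random orders. The bound from this reduction cannot exceed $\frac12(1-\frac1e)<0.317$, by the hardness result of Karp et al.~\cite{KVV90}.

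\begin{table}[H]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
Algorithm & Arrivals & Range & Ratio\\ \hline
Reduction to free disposal & Adversarial & all $n,d$ & $0.3$~\cite{ABDJSS23,FH26}\\ \hline
\batching & Random order & $d=o(n)$ & $0.279$~\cite{ABDJSS23} $\to\mathbf{0.4}$ (Section~\ref{sec:all})\\ \hline
\batching & Random order & $d\to\infty$, $d=o(n)$ & $\mathbf{1/2}$, tight (Section~\ref{sec:long})\\ \hline
\batching & Poisson & all rates & $\mathbf{1/2}$, tight (Section~\ref{sec:poisson})\\ \hline
\end{tabular}
\caption{Guarantees for windowed matching, with vanishing terms omitted. Bold entries are proved here. ``Tight'' refers to the ratio of \batching.}
\end{table}

\subsection{Our Contributions}

Our first bound holds for every window length.

\begin{theorem}\label{th:all}
For all $n>d\ge1$, \batching is $0.4\,(1-\frac{3d}{n})$-competitive for edge-weighted windowed matching in random order.
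\end{theorem}

Our main result says that, for long windows, competition among the edges causes no further loss.

\begin{theorem}\label{th:long}
For all $n>d\ge1$, \batching is $\big(\frac12-\frac{2}{\sqrt d}-\frac{3d}{n}\big)$-competitive for edge-weighted windowed matching in random order.
\end{theorem}

The single-pair instance bounds the ratio by $n/(2n-d-1)$ from above (Appendix~\ref{app:hardness}). Thus the gap left in~\cite{ABDJSS23} closes in the limit.

\begin{corollary}\label{cor:limit}
If $d\to\infty$ and $d/n\to0$, the competitive ratio of \batching converges to $1/2$.
\end{corollary}

\paragraph{Extension to Poisson Arrivals.} Suppose that vertices of finitely many types arrive by independent Poisson processes over an integer time horizon. Weights depend on the types, and every vertex stays for one unit of time. Here \batching clears the market at integer times and does not need to know the rates. In this model both error terms disappear.

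\begin{theorem}\label{th:poisson}
Under Poisson arrivals, \batching is $1/2$-competitive for all rates, weights and horizons. The constant $1/2$ cannot be increased.
\end{theorem}

We do not determine the ratio in random order for a fixed $d\ge2$ or for $n=O(d)$. Nor do we claim that \batching is the best online algorithm in large markets.

\subsection{Our Techniques}

To bound the optimum of a random batch from below, it is enough to exhibit one good matching rule. The rule appears only in the analysis, so it may depend on the whole instance. Its form is reminiscent of the work of Tang, Wu and Zhang~\cite{TWZ20} on oblivious matching. They probe pairs greedily in a randomly perturbed order that is fixed in advance. They ask for a guarantee only on \emph{perfect partners}, the pairs of an optimal matching. They obtain it by comparing the run with runs in which one vertex is removed. For the ratio $0.4$, we use the alternating path lemma behind this comparison in a setting where the edges are known and the set of vertices is random.

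\paragraph{Removing the Weights.} In our problem the optimal matching is random. We therefore give each pair a target, proportional to the probability that its endpoints are perfect partners. We perturb each pair independently, whereas~\cite{TWZ20} perturbs vertices, and we choose the priorities by a fixed point argument. If some target is missed, we obtain a set of pairs that are all probed, ahead of every other pair, and are still matched too rarely. It remains to exclude such a set, which is an unweighted problem.

\paragraph{Arbitrary Windows.} A probe of $(u,v)$ can fail only if $u$ is already matched in the run without $v$, or $v$ is already matched in the run without $u$. These runs take place on a smaller batch, on which we do not control the matching probabilities. A vertex may well be matched more often there, since inserting a vertex can leave another one unmatched. This is the phenomenon behind the \emph{victims} of~\cite{HKTWZZ20,TWZ20}. However, an insertion changes the matching along a single alternating path. This relates the total matching sizes for consecutive batch sizes and gives the ratio $0.4$.

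\paragraph{Long Windows.} For the tight bound we run the greedy algorithm on a subset of the batch of random size. The size is chosen so that removing a vertex has a known effect on probabilities, as it does for a Poisson process. The removal argument then applies to every probe separately. We finish with a gain sharing rule under which the gain of a vertex is logarithmic in its load. This logarithm cancels the exponential in the probability that a window contains a suitable partner.

\subsection{Other Related Works}

Unweighted matching with arbitrary arrivals and deadlines is the fully online model of Huang et al.~\cite{HKTWZZ20}. See Derakhshan and Yu~\cite{DY26} for recent progress on general graphs.

Another line of work studies Poisson arrivals with known rates and exponentially distributed stays~\cite{AS22,CILLN20,KSSW22,AS25,ANNS26}. The closest to ours is by Arnosti and Simon~\cite{AS25}, who obtain a ratio of $1/2$ for equal departure rates by a policy computed from the rates. Our stays are deterministic, and \batching has no prior information.

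The subset constraints in Lemma~\ref{lemma:partner} are of the kind used in~\cite{GKS19,HS21,KSSW22,AS25}. Keeping matching probabilities small so that a union bound leaves both endpoints free is familiar from contention resolution for matchings~\cite{EFGT22}.

\section{Preliminaries}\label{sec:prelim}

Let $k=d+1$, let $E$ be the set of all pairs in $V$, and write $[a]^+=\max\{a,0\}$. For $S\subseteq V$, let $W(S)$ be the maximum weight of a matching inside $S$. Let $B$ be a uniformly random $k$-subset of $V$. Every complete batch is distributed as $B$, so the expected weight of \batching satisfies
\begin{equation}\label{eq:alg}
\ALG\ \ge\ \lfloor n/k\rfloor\cdot\E[W(B)]\ \ge\ \frac{n-d}{k}\cdot\E[W(B)].
\end{equation}
Theorems~\ref{th:all} and~\ref{th:long} are vacuous when $n\le3d$, so we assume $n>3d$ when proving them.

Let $M^*$ be an offline optimal matching, chosen as a function of the arrival order. We call $u$ and $v$ perfect partners if $(u,v)\in M^*$. Put $x^*_{uv}=\Pr[(u,v)\in M^*]$, so that $\OPT=\sum_{e}w_ex^*_e$. For a vector $x$ on pairs and $S\subseteq V\setminus\{u\}$, write $x(u,S)=\sum_{v\in S}x_{uv}$. The next lemma is the only property of the optimum that we use.

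\begin{lemma}[Perfect Partners]\label{lemma:partner}
For every vertex $u$ and every $S\subseteq V\setminus\{u\}$,
\[
x^*(u,S)\le1-\Big(\Big[1-\frac{|S|}{n-2d}\Big]^+\Big)^{2d}.
\]
\end{lemma}
\begin{proof}
The left side is the probability that $u$ has a perfect partner in $S$. This requires a vertex of $S$ to arrive within $d$ steps of $u$. Given the position of $u$, there are $j\le2d$ such positions, and they hold a uniformly random $j$-subset of $V\setminus\{u\}$. This subset misses $S$ with probability $\prod_{i=1}^{j}[1-\frac{|S|}{n-i}]^+$, which is at least $([1-\frac{|S|}{n-2d}]^+)^{2d}$.
\end{proof}

\subsection{Shifted Greedy}

Let $L=|E|+1$. Our comparison algorithm is specified by a vector of shifts $s\in[0,L]^E$.

\begin{algorithm}[H]
\caption{\sg on a vertex set $S\subseteq V$}
\begin{algorithmic}
\State Draw independent uniform ranks $y_e\in[0,1]$, and assign time $s_e+y_e$ to each pair $e$.
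\State Go through the pairs of time at most $L$ in increasing order of time.
\State Match a pair if both of its endpoints lie in $S$ and are still unmatched.
\end{algorithmic}
\end{algorithm}

A \emph{full schedule} consists of a nonempty set $F\subseteq E$ and a unit interval $I_e=[s_e,s_e+1]$ for each $e\in F$. To run it, we give every $e\in F$ an independent uniform time in $I_e$, and greedily probe all pairs of $F$ and no others. We write $M(S)$ for the resulting matching on $S$, and $N(u)$ for the set of neighbors of $u$ in $F$. Whenever $S$ is random, it is independent of the times.

\begin{definition}[Deficient Schedule]
Fix a random set $A\subseteq V$ and targets $b_e\ge0$ for $e\in E$. A full schedule is \emph{deficient} if $\Pr[e\in M(A)]\le b_e$ for all $e\in F$, and at least one of these inequalities is strict.
\end{definition}

\begin{lemma}[Reduction]\label{lemma:reduction}
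If no full schedule is deficient, then $\E[W(A)]\ge\sum_{e\in E}w_eb_e$.
\end{lemma}
\begin{proof}
Let $p_e(s)$ be the probability that \sg with shifts $s$ matches $e$ on the set $A$. Replacing $s$ by $s'$ changes the joint law of the times by at most $\sum_f|s_f-s'_f|$ in total variation. Hence $p_e$ is continuous. By Brouwer's fixed point theorem, there is $s\in[0,L]^E$ with
\[
s_e=\min\big\{L,\ [s_e+p_e(s)-b_e]^+\big\}\qquad\text{for all }e\in E.
\]
If $p_e(s)>b_e$, this equation forces $s_e=L$. Then $e$ is almost surely not probed and $p_e(s)=0$, a contradiction. So $p_e(s)\le b_e$ for all $e$.

Suppose that $p_f(s)<b_f$ for some $f$. Then the equation forces $s_f=0$. The intervals $[s_e,s_e+1]$ have total length $|E|<L$, so some $\theta\in(0,L)$ lies in none of them. Let $F=\{e:s_e+1<\theta\}$, which contains $f$. All pairs of $F$ are probed before time $\theta$, and all other pairs have later times. Thus $p_e(s)$, for $e\in F$, is also the probability that the full schedule on $F$ matches $e$. This schedule is deficient, contrary to the assumption.

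Hence $p_e(s)=b_e$ for all $e$, and \sg finds a matching in $A$ of expected weight $\sum_ew_eb_e$.
\end{proof}

\subsection{Removing a Vertex}

We need two properties of greedy matching. The first follows from the alternating path lemma used in~\cite{TWZ20}. Both are proved in Appendix~\ref{app:prelim}.

\begin{lemma}[Vertex Removal]\label{lemma:removal}
Fix a list of pairs, and let $M(S)$ be the greedy matching that it produces on $S$.
\begin{compactitem}
\item[1.] If $z\in S$ is unmatched in $M(S)$, then $M(S-z)=M(S)$. For every $z\in S$, $|M(S-z)|\ge|M(S)|-1$.
\item[2.] Let $u,v\in S$ be distinct, with $(u,v)$ not on the list. If $u$ is unmatched in $M(S-v)$ and $v$ is unmatched in $M(S-u)$, then both are unmatched in $M(S)$.
\end{compactitem}
\end{lemma}

Now fix a full schedule. Let $m_u(S,\theta)$ be the probability that $u$ is matched before time $\theta$ in the run on $S$; it is $0$ if $u\notin S$. For $e=(u,v)\in F$ with $u,v\in S$, let $P_e(S,\theta)$ be the probability that neither endpoint is matched before time $\theta$ when $e$ is left out of the schedule. Put $P_e(S,\theta)=0$ if an endpoint is outside $S$.

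\begin{corollary}[Successful Probe]\label{cor:probe}
In the run on $S$, the probability that $e=(u,v)\in F$ is matched at a time in a set $J$ equals $\int_{J\cap I_e}P_e(S,\theta)\dd\theta$. If $u,v\in S$, then
\[
P_e(S,\theta)\ge1-m_u(S-v,\theta)-m_v(S-u,\theta).
\]
\end{corollary}
\begin{proof}
The first claim holds because the time of $e$ is uniform in $I_e$ and independent of the other times. For the second, apply Lemma~\ref{lemma:removal}(2) to the list of pairs other than $e$ with time less than $\theta$, and take a union bound. Leaving out $e$ does not affect the runs on $S-v$ and $S-u$.
\end{proof}

\section{Arbitrary Windows}\label{sec:all}

We first dispose of $d=1$. If $\bar w$ is the average weight of a pair, then $\OPT\le(n-1)\bar w$ and $\ALG=\lfloor n/2\rfloor\bar w\ge\OPT/2$. From now on let $d\ge2$.

\paragraph{Targets.} We apply Lemma~\ref{lemma:reduction} with $A=B$ and
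\[
b_e=\frac25\cdot\frac kn\cdot\frac{n-2d}{n-1}\cdot x^*_e .
\]
Suppose that some full schedule is deficient. For each vertex $u$, define
\[
q_u(\theta)\eqdef\frac{n-1}{n-k}\,\E\big[m_u(B,\theta)\mid u\in B\big],
\qquad
\nu_u(\theta)\eqdef\frac{d}{n-k}\sum_{v\in N(u)}\Pr[(u,v)\text{ is probed before }\theta].
\]
Up to scaling, these measure how likely $u$ is to be matched and how often it has been probed. We write $q_u$ and $\nu_u=\frac{d\,|N(u)|}{n-k}$ for their values after the last probe. Given $u\in B$, any other vertex lies in $B$ with probability $\frac{d}{n-1}$. A union bound gives $q_u(\theta)\le\nu_u(\theta)$, and so
\begin{equation}\label{eq:min}
q_u(\theta)\le\min\{\nu_u(\theta),q_u\}\qquad\text{and}\qquad q_u\le\nu_u.
\end{equation}

We bound the values $q_u$ from above using deficiency, and from below by adding one vertex to the batch.

\begin{lemma}\label{lemma:upper}
For every $u$, we have $q_u\le\frac25\big(1-([1-\nu_u/2]^+)^4\big)$.
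\end{lemma}
\begin{proof}
Let $\varphi(a)=1-([1-a/d]^+)^{2d}$ and $\rho=\frac{n-2d}{n-k}\le1$. By deficiency and Lemma~\ref{lemma:partner},
\[
q_u\le\frac{n-1}{n-k}\cdot\frac nk\sum_{v\in N(u)}b_{uv}=\frac25\rho\cdot x^*(u,N(u))\le\frac25\rho\cdot\varphi(\nu_u/\rho)\le\frac25\varphi(\nu_u).
\]
The last step uses that $\varphi$ is concave with $\varphi(0)=0$. Since $d\ge2$, Bernoulli's inequality gives $([1-a/d]^+)^{d/2}\ge[1-a/2]^+$, and the lemma follows.
\end{proof}

\begin{lemma}[Extra Vertex]\label{lemma:lower}
We have $\sum_uq_u\ge\sum_u\big(\nu_u(1-2q_u)+q_u^2\big)$.
\end{lemma}
\begin{proof}
Let $B^+$ be a uniformly random $(k+1)$-subset of $V$. By Lemma~\ref{lemma:removal}(1), removing an unmatched vertex from $B^+$ loses no edge. Removing one of the $2|M(B^+)|$ matched vertices reduces the size by at most one. Hence
\[
\sum_{z\in B^+}|M(B^+-z)|\ge(k+1)|M(B^+)|-2|M(B^+)|=d\,|M(B^+)|.
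\]
Deleting a uniformly random vertex from $B^+$ gives a set distributed as $B$. Therefore
\begin{equation}\label{eq:sizes}
(k+1)\E|M(B)|\ge d\,\E|M(B^+)|.
\end{equation}

Let $C=\frac{k(n-k)}{2n(n-1)}$. Counting matched vertices gives $\E|M(B)|=C\sum_uq_u$.

Next condition on $u,v\in B^+$. Then $B^+-v$ is distributed as $B$ given $u\in B$ and $v\notin B$. Since $\Pr[v\notin B\mid u\in B]=\frac{n-k}{n-1}$, the conditional expectation of $m_u(B^+-v,\theta)$ is at most $q_u(\theta)$. By Corollary~\ref{cor:probe},
\begin{align*}
\E|M(B^+)|&\ge\frac{(k+1)k}{n(n-1)}\sum_{e=(u,v)\in F}\int_{I_e}\big(1-q_u(\theta)-q_v(\theta)\big)\dd\theta\\
&=\frac{(k+1)C}{d}\sum_u\int\big(1-2q_u(\theta)\big)\,\nu_u'(\theta)\dd\theta .
\end{align*}
For the equality, we split each integrand as $\frac12(1-2q_u(\theta))+\frac12(1-2q_v(\theta))$ and used that $\nu_u'(\theta)$ is $\frac{d}{n-k}$ times the number of pairs $e\ni u$ with $\theta\in I_e$. By~\eqref{eq:min}, the integral for $u$ is at least
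\[
\int_0^{\nu_u}\big(1-2\min\{a,q_u\}\big)\dd a=\nu_u(1-2q_u)+q_u^2.
\]
Substituting both sizes into~\eqref{eq:sizes} proves the lemma.
\end{proof}

The two bounds are incompatible because of the following inequality.

\begin{fact}\label{fact:poly}
If $\nu>0$ and $0\le q\le\frac25\big(1-([1-\nu/2]^+)^4\big)$, then $\nu(1-2q)+q^2>q$.
\end{fact}
\begin{proof}
The difference $D=\nu(1-2q)-q(1-q)$ is decreasing in $q$ on $[0,\frac12]$, so we may take $q$ at its upper bound. If $\nu\ge2$, then $q=\frac25$ and $D=\frac\nu5-\frac6{25}>0$. Otherwise let $\beta=1-\nu/2\in(0,1)$. Then $q=\frac25(1-\beta^4)$ and
\[
D=\frac{2(1-\beta)}{25}\Big(5(1+4\beta^4)-(1+\beta+\beta^2+\beta^3)(3+2\beta^4)\Big).
\]
As $2\beta^4(1+\beta+\beta^2+\beta^3)<8\beta^4$, the last factor is strictly larger than
\[
12\beta^4-3\beta^3-3\beta^2-3\beta+2=\frac3{16}(8\beta^2-\beta-2)^2+\frac5{16}(3\beta-2)^2\ge0.\qedhere
\]
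\end{proof}

\paragraph{Analysis of Competitive Ratio.} A vertex with $N(u)=\emptyset$ has $q_u=\nu_u=0$. Every other vertex satisfies $\nu_u(1-2q_u)+q_u^2>q_u$, by Lemma~\ref{lemma:upper} and Fact~\ref{fact:poly}. Since $F$ is nonempty, this contradicts Lemma~\ref{lemma:lower}. So no full schedule is deficient. Lemma~\ref{lemma:reduction} and~\eqref{eq:alg} now give
\[
\ALG\ge\frac25\cdot\frac{n-d}{n}\cdot\frac{n-2d}{n-1}\cdot\OPT\ge\frac25\Big(1-\frac{3d}{n}\Big)\OPT,
\]
which is Theorem~\ref{th:all}.

\section{Long Windows}\label{sec:long}

Inequality~\eqref{eq:sizes} compares only the total sizes of two matchings. For the tight ratio we need a bound on each probe, and we get it by making the size of the vertex set random.

Fix $t>0$ and an integer $K$ with $2\le K\le|V|$. A \emph{$(t,K)$-sample} is a random set $A\subseteq V$ for which $\Pr[A=S]$ is proportional to $t^{|S|}$ when $|S|\le K$, and is $0$ otherwise. It satisfies
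\begin{equation}\label{eq:palm}
\Pr[A=S+v]\le t\cdot\Pr[A=S]\qquad\text{for all }S\subseteq V\text{ and }v\notin S.
\end{equation}
For distinct vertices $u,v$, let
\begin{equation}\label{eq:kappa}
\kappa\eqdef\frac{\Pr[u,v\in A]}{t^2}=\Pr\big[u\notin A,\ v\notin A,\ |A|\le K-2\big]>0 .
\end{equation}
By symmetry, $\kappa$ does not depend on $u$ and $v$.

\subsection{Matching in a Random Sample}

The following lemma holds for any finite vertex set. It is the main step for both Theorem~\ref{th:long} and Theorem~\ref{th:poisson}.

\begin{lemma}[Sampling]\label{lemma:sample}
Let $A$ be a $(t,K)$-sample. Let $x\ge0$ be a vector on pairs such that
\begin{equation}\label{eq:feasible}
x(u,S)\le1-e^{-2t|S|}\qquad\text{for all }u\in V\text{ and }S\subseteq V\setminus\{u\}.
\end{equation}
Then $\E[W(A)]\ge\frac{t\kappa}{2}\sum_ew_ex_e$.
\end{lemma}

The rest of this subsection proves the lemma. Put $c=t\kappa/2$ and $b_e=c\,x_e$. By Lemma~\ref{lemma:reduction}, it suffices to derive a contradiction from a deficient full schedule. Fix one, and define the \emph{load} of $u$ at time $\theta$ by
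\[
\ell_u(\theta)\eqdef\frac1c\,\E[m_u(A,\theta)].
\]
Let $\ell_u$ be its value after the last probe. Deficiency and~\eqref{eq:feasible} give
\begin{equation}\label{eq:load}
\ell_u\le x(u,N(u))\le1-e^{-2t|N(u)|}<1,
\end{equation}
and the first inequality is strict for at least one vertex. We abbreviate $P_e(\theta)=\E[P_e(A,\theta)]$.

\begin{lemma}\label{lemma:free}
For every $e=(u,v)\in F$ and every $\theta$, we have $P_e(\theta)\ge tc\,\big(2-\ell_u(\theta)-\ell_v(\theta)\big)$.
\end{lemma}
\begin{proof}
By~\eqref{eq:palm},
\begin{align*}
\sum_{S\ni u,v}\Pr[A=S]\,m_u(S-v,\theta)&=\sum_{S\not\ni v}\Pr[A=S+v]\,m_u(S,\theta)\\
&\le t\,\E[m_u(A,\theta)]=tc\,\ell_u(\theta).
\end{align*}
The same holds with $u$ and $v$ exchanged. Moreover, $\Pr[u,v\in A]=t^2\kappa=2tc$. Now multiply the inequality of Corollary~\ref{cor:probe} by $\Pr[A=S]$ and sum over all $S$ containing $u$ and $v$.
\end{proof}

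\paragraph{Gain Sharing.} Let $g(\ell)=\frac1{1-\ell}$. When $(u,v)$ is matched at time $\theta$ in the run on $A$, set $\alpha_u=g(\ell_u(\theta))$ and $\alpha_v=g(\ell_v(\theta))$. We say that the pair \emph{generates} gain $\alpha_u+\alpha_v$. All other vertices have gain $0$. These gains do not involve the weights, and serve only to count the probes in two ways.

\begin{lemma}[Gain of a Pair]\label{lemma:pair}
Every $e\in F$ generates expected gain at least $4tc$.
\end{lemma}
\begin{proof}
Let $e=(u,v)$. By Corollary~\ref{cor:probe} and Lemma~\ref{lemma:free}, its expected gain is at least
\[
tc\int_{I_e}\Big(\big(1-\ell_u(\theta)\big)+\big(1-\ell_v(\theta)\big)\Big)\Big(\frac1{1-\ell_u(\theta)}+\frac1{1-\ell_v(\theta)}\Big)\dd\theta .
\]
The integrand is at least $4$ by the Cauchy--Schwarz inequality, and $I_e$ has length $1$.
\end{proof}

\begin{lemma}[Gain of a Vertex]\label{lemma:vertex}
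Every vertex has $\E[\alpha_u]\le2tc\,|N(u)|$, and the inequality is strict for some vertex.
\end{lemma}
\begin{proof}
By Corollary~\ref{cor:probe}, the function $\ell_u(\cdot)$ is absolutely continuous, and $u$ is matched at time $\theta$ with density $c\,\ell_u'(\theta)$. Hence
\[
\E[\alpha_u]=c\int g(\ell_u(\theta))\,\ell_u'(\theta)\dd\theta=c\ln\frac1{1-\ell_u}.
\]
Both claims now follow from~\eqref{eq:load}.
\end{proof}

Adding up Lemma~\ref{lemma:pair} over the pairs and Lemma~\ref{lemma:vertex} over the vertices gives
\[
4tc\,|F|\ \le\ \sum_u\E[\alpha_u]\ <\ 2tc\sum_u|N(u)|\ =\ 4tc\,|F|.
\]
This contradiction proves Lemma~\ref{lemma:sample}.

\subsection{Lower Bounding the Competitive Ratio}

We return to the random order model. The bound in Theorem~\ref{th:long} is positive only if $d>16$ and $n>6d$, so we assume both. Let $t=d/n$, and let $A$ be a $(t,k)$-sample. Given its size, $A$ is uniformly distributed. Adding random vertices to $A$ therefore produces a set distributed as $B$, and
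\begin{equation}\label{eq:extend}
\E[W(B)]\ge\E[W(A)].
\end{equation}
It remains to scale $x^*$ so that it satisfies~\eqref{eq:feasible}, and to estimate $\kappa$.

\begin{lemma}\label{lemma:scale}
The vector $x=\big(1-\frac{2d}{n}\big)\frac{2d}{2d+1}\,x^*$ satisfies~\eqref{eq:feasible}.
\end{lemma}
\begin{proof}
Let $\sigma\in[0,1]$ and $a=2d\sigma$. From $(1-\sigma)e^\sigma\ge1-\sigma^2$ and Bernoulli's inequality, we get $(1-\sigma)^{2d}\ge e^{-a}(1-\frac{a^2}{2d})$. Also $a^2\le a+\frac{a^2}2+\frac{a^3}6\le e^a-1$, so $a^2e^{-a}\le1-e^{-a}$. Together these give
\[
1-([1-\sigma]^+)^{2d}\le\Big(1+\frac1{2d}\Big)\big(1-e^{-2d\sigma}\big).
\]
This extends to $\sigma>1$, where the left side is constant and the right side increases. Take $\sigma=\frac{|S|}{n-2d}$. By Lemma~\ref{lemma:partner} and the concavity of $a\mapsto1-e^{-a}$,
\[
x(u,S)\le\Big(1-\frac{2d}n\Big)\big(1-e^{-2d\sigma}\big)\le1-e^{-2d\sigma(1-2d/n)}=1-e^{-2t|S|}.\qedhere
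\]
\end{proof}

\begin{lemma}\label{lemma:kappa}
We have $\kappa\ge1-\frac{12}{5\sqrt d}-\frac{2d}n$.
\end{lemma}
\begin{proof}
Let $a_j=\Pr[|A|=j]$. For $1\le j\le d+1$ we have $a_j/a_{j-1}=(n-j+1)t/j\le d/j$. Thus $a_{d+1}\le a_d$, and for $0\le i\le d$,
\[
a_{d-i}\ge a_d\prod_{j=0}^{i-1}\Big(1-\frac jd\Big)\ge a_d\Big(1-\frac{i(i-1)}{2d}\Big).
\]
Summing over $0\le i\le h$ with $h=\lfloor\sqrt d\rfloor$ yields
\[
1\ge a_d\,(h+1)\Big(1-\frac{h(h-1)}{6d}\Big)\ge\frac56\sqrt d\cdot a_d .
\]
Hence $\Pr[|A|>k-2]=a_d+a_{d+1}\le\frac{12}{5\sqrt d}$. By~\eqref{eq:palm}, each vertex lies in $A$ with probability at most $t=d/n$. A union bound in~\eqref{eq:kappa} completes the proof.
\end{proof}

\paragraph{Analysis of Competitive Ratio.} Combining~\eqref{eq:alg} and~\eqref{eq:extend} with Lemmas~\ref{lemma:sample}, \ref{lemma:scale} and~\ref{lemma:kappa}, we obtain
\begin{align*}
\ALG&\ge\frac{n-d}{d+1}\cdot\frac{d\kappa}{2n}\cdot\Big(1-\frac{2d}n\Big)\frac{2d}{2d+1}\cdot\OPT\\
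&\ge\frac12\Big(1-\frac dn\Big)\Big(1-\frac1d\Big)\Big(1-\frac{12}{5\sqrt d}-\frac{2d}n\Big)\Big(1-\frac{2d}n\Big)\Big(1-\frac1{2d}\Big)\OPT\\
&\ge\Big(\frac12-\frac6{5\sqrt d}-\frac3{4d}-\frac{5d}{2n}\Big)\OPT\ \ge\ \Big(\frac12-\frac2{\sqrt d}-\frac{3d}n\Big)\OPT .
\end{align*}
This proves Theorem~\ref{th:long}.

\section{Poisson Arrivals}\label{sec:poisson}

Vertices of type $i\in\{1,\dots,m\}$ arrive during $[0,T]$ by independent Poisson processes of rates $\Lambda_i>0$, where $T$ is a positive integer. Two vertices can be matched if their arrival times differ by at most $1$. A match between types $i$ and $j$ has weight $w_{ij}=w_{ji}\ge0$. Each of the $T$ batches contains a $\mathrm{Poisson}(\Lambda_i)$ number of vertices of type $i$, independently over the types. We approximate such a batch by a sample with no size limit.

\paragraph{Perfect Partners.} Let $T\Lambda_i\pi_{ij}$ be the expected number of type $i$ vertices whose perfect partner has type $j$. Then
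\[
\Lambda_i\pi_{ij}=\Lambda_j\pi_{ji}\qquad\text{and}\qquad\OPT=\frac T2\sum_{i,j}\Lambda_i\pi_{ij}w_{ij}.
\]
Seen from an arrival at a given time, the other arrivals form Poisson processes with the original rates; this is the Mecke equation~\cite[Theorem~4.1]{LP17}. The perfect partner of that vertex arrives in an interval of length at most $2$. Hence, for every set $J$ of types,
\begin{equation}\label{eq:types}
\sum_{j\in J}\pi_{ij}\le1-\exp\Big(-2\sum_{j\in J}\Lambda_j\Big).
\end{equation}

For small $t>0$, let $V$ consist of $n_i=\lfloor\Lambda_i/t\rfloor$ vertices of each type $i$. For distinct vertices $u,v$ of types $i,j$, put $w_{uv}=w_{ij}$ and $x_{uv}=t\,\pi_{ij}/\Lambda_j$. The latter is symmetric in $u$ and $v$.

\begin{lemma}\label{lemma:lift}
The vector $x$ satisfies~\eqref{eq:feasible}.
\end{lemma}
\begin{proof}
Let $u$ have type $i$, and let $S$ contain $s_j$ vertices of type $j$. Form a random set $J$ of types that contains $j$ with probability $ts_j/\Lambda_j\le1$. By~\eqref{eq:types} and Jensen's inequality,
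\[
x(u,S)=\E\Big[\sum_{j\in J}\pi_{ij}\Big]\le1-\exp\Big(-2\E\Big[\sum_{j\in J}\Lambda_j\Big]\Big)=1-e^{-2t|S|}.\qedhere
\]
\end{proof}

\paragraph{Analysis of Competitive Ratio.} Let $A$ be a $(t,|V|)$-sample. It contains each vertex independently with probability $\frac t{1+t}$, so $\kappa=(1+t)^{-2}$. Since $\frac t{1+t}\le1-e^{-t}$, each membership indicator is stochastically dominated by a $\mathrm{Poisson}(t)$ variable. The number of type $i$ vertices in $A$ is thus dominated by $\mathrm{Poisson}(\Lambda_i)$, independently over the types. So a batch has expected value at least $\E[W(A)]$. Lemmas~\ref{lemma:sample} and~\ref{lemma:lift} give
\[
\frac{\ALG}{T}\ \ge\ \frac{t}{2(1+t)^2}\cdot\frac12\sum_{i,j}n_i\big(n_j-\mathbf 1_{i=j}\big)\frac{t\,\pi_{ij}}{\Lambda_j}\,w_{ij}.
\]
As $t\to0$, the right side tends to $\frac14\sum_{i,j}\Lambda_i\pi_{ij}w_{ij}=\frac{\OPT}{2T}$. Together with Theorem~\ref{th:hard_poisson}, this proves Theorem~\ref{th:poisson}.

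\section{Conclusion and Open Questions}

For long windows in large markets, and for Poisson arrivals at any rate, the worst case of \batching is the one in which edges do not compete at all. The factor $1/2$ is then the chance that a compatible pair falls into one batch.

For a fixed $d\ge2$ and $n\to\infty$, our results leave the ratio between $0.4$ and $1/2$. We conjecture that \batching is $1/2$-competitive for all $n$ and $d$. Lemma~\ref{lemma:reduction} applies to batches of any size, so the main missing step is an analog of Lemma~\ref{lemma:free} for a set of fixed size. It would also be interesting to know whether an algorithm that looks across batches can beat $1/2$ in large markets.

\appendix

\section{Missing Proofs from Section~\ref{sec:prelim}}\label{app:prelim}

\begin{proof}[Proof of Lemma~\ref{lemma:removal}]
Deleting vertices that have not been matched so far does not change the outcome of any probe so far. This follows by induction along the list, and it gives the first claim of part~1.

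For the second claim, run the list on $S$ and on $S-z$ side by side. We show that the two sets of unmatched vertices always differ in exactly one vertex $a$, which is the current end of the alternating path from $z$. Initially $a=z$. A pair that avoids $a$ has the same outcome in both runs. Consider a pair $(a,a')$. If $a'$ is unavailable in both runs, nothing changes. Otherwise $a'$ is available in both, the pair is matched in exactly one run, and $a'$ takes the place of $a$. At the end, the numbers $|S|-2|M(S)|$ and $|S|-1-2|M(S-z)|$ differ by one. Hence $|M(S)|-|M(S-z)|\in\{0,1\}$.

For part~2, suppose that the run on $S$ matches $u$ or $v$, and consider the first probe at which this happens. Since $(u,v)$ is not on the list, we may assume by symmetry that it matches $u$ with some $z\ne v$. The vertex $v$ is unmatched up to and including this probe. So the run on $S-v$ also matches $u$ with $z$, contrary to the assumption.
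\end{proof}

\section{Hardness Results}\label{app:hardness}

We record the simple instances that show the tightness of our bounds for \batching.

\subsection{Random Order}

\begin{theorem}
For all $n>d\ge1$, the competitive ratio of \batching is at most $\frac{n}{2n-d-1}$.
\end{theorem}
\begin{proof}
Give one pair weight $1$ and all other pairs weight $0$. Its endpoints occupy a uniformly random pair of positions. There are $\sum_{j=1}^d(n-j)=\frac{d(2n-d-1)}2$ pairs of positions at distance at most $d$. At most $\frac{nd}2$ pairs of positions lie in a common batch. The quotient of these two counts is the stated bound.
\end{proof}

\subsection{Poisson Arrivals}

\begin{theorem}\label{th:hard_poisson}
Under Poisson arrivals, \batching is not $r$-competitive for any constant $r>1/2$.
\end{theorem}
\begin{proof}
Take a single type of rate $\Lambda$, with weight $1$ for every match. Then $\ALG$ is at most the expected number of pairs in a common batch, which is $\Lambda^2T/2$. On the other hand, $\OPT$ is at least the probability that exactly two vertices arrive and are compatible, which is $e^{-\Lambda T}\Lambda^2(T-\frac12)$. The ratio is thus at most $e^{\Lambda T}\frac{T}{2T-1}$. Let $\Lambda\to0$ and then $T\to\infty$.
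\end{proof}

\end{document}
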